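# Derived Satake morphisms in characteristic $p$: all parabolic subgroups, and weights that are not $p$-small

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozioł and Pépin constructed derived mod $p$ Satake morphisms for the Borel subgroup and regular $p$-small weights over unramified fields, with partial results for other parabolic subgroups. We prove their splitting theorem for every parabolic subgroup and every weight in the lowest alcove, with no regularity hypothesis. In the lowest alcove we prove their orthogonality theorem for every parabolic subgroup, under the hypotheses they used for the Borel subgroup. We also construct derived Satake morphisms for generic weights in all restricted alcoves, and over ramified fields.

## 1. Introduction

### 1.1. Setting

Let $\mathbf G$ be a connected reductive group scheme over $\mathbb Z_p$. Fix a Borel subgroup $\mathbf B=\mathbf{TU}$ and a standard parabolic subgroup $\mathbf P=\mathbf{MN}$, both over $\mathbb Z_p$. The basic example is the Weil restriction of a split group over $\mathcal O_F$, with $F/\mathbb Q_p$ unramified. Write $G=\mathbf G(\mathbb Q_p)$ and $G_0=\mathbf G(\mathbb Z_p)$, and similarly for subgroups.

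Let $k$ be a field of characteristic $p$ containing a finite field $\mathbb F_q$ that splits $\mathbf T$. Algebraic representations, their cohomology, and the Lie algebras $\mathfrak g,\mathfrak u,\mathfrak n,\dots$ are taken over $k$.

Let $X,\Phi,Q,W$ be the character lattice, roots, root lattice and Weyl group of $\mathbf G_k$. Let $\Phi^+$ be the roots in $\mathbf U$ and $\rho$ their half sum. Put
$$w\cdot\lambda=w(\lambda+\rho)-\rho,\qquad W^M=\{w\in W: w^{-1}\Phi_M^+\subset\Phi^+\},\qquad \|x\|=\max_{\alpha\in\Phi}|\langle x,\alpha^\vee\rangle|.$$
Let $h$ and $h_M$ be the largest Coxeter numbers of components of $\Phi$ and $\Phi_M$ (zero if there are no roots). Frobenius acts on $X$ as $p\varphi$, where $\varphi$ has finite order and preserves $\Phi^+$. "Connected centre" means that $X/Q$ is torsion-free.

A dominant weight $\lambda$ is

- *$p$-small* if $\|\lambda+\rho\|\le p$, and *in the lowest alcove* if $\|\lambda+\rho\|<p$;
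- *restricted* if $\langle\lambda,\alpha^\vee\rangle<p$ for all simple $\alpha$;
- *regular* if no $\alpha\in\Phi^+$ satisfies $\langle\lambda+\rho,(\varphi^i\alpha)^\vee\rangle=p-1$ for all $i$.

Let $L(\lambda)$ and $L_M(\mu)$ be the simple modules of $\mathbf G_k$ and $\mathbf M_k$ with these highest weights. We also view them as representations of $G_0$ and $M_0$.

Let $D(G)$ be the derived category of smooth $k$-representations of $G$. Write $\operatorname{ind}$ for compact induction from $G_0$ to $G$, or from $M_0$ to $M$. The derived Hecke algebra of a representation $\sigma$ of $G_0$ is
$$\mathcal H_G^\bullet(\sigma)=\operatorname{Ext}_G^\bullet(\operatorname{ind}\sigma,\operatorname{ind}\sigma).$$
Heyer [Hey] proved that $\operatorname{Ind}_P^G:D(M)\to D(G)$ has a left adjoint. We call it $J_N$; it is written $L(N,-)$ in [Hey, KP].

Two objects are *orthogonal* if $\operatorname{RHom}$ between them vanishes in both directions. Suppose that $J_N(\operatorname{ind}\sigma)\cong(\operatorname{ind}\tau)[n]\oplus C$ with orthogonal summands. Then $J_N$ induces a homomorphism of graded algebras
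$$\mathcal H_G^\bullet(\sigma)\to\mathcal H_M^\bullet(\tau),$$
called a *derived Satake morphism*. For $n=0$ and $\tau=\sigma_{N_0}$, its degree zero part is Herzig's Satake transform ([Her], [Hey, Thm. 4.3.2]).

### 1.2. Previous results

Ronchetti [R1] constructed a Satake morphism for the trivial weight in degrees $\le1$. The best results I know in all degrees are those of Kozioł and Pépin [KP]. They work in the basic example, with $p>h+1$ and $\lambda$ $p$-small.

- They find the Jordan–Hölder factors of $H^n(N_0,L(\lambda))$ [KP, Thm. 2.4.6], extending [PT, GK, R2].
- They show that $J_N(\operatorname{ind}L(\lambda))$ is the orthogonal sum of its shifted cohomology objects, provided the connected centre of $\mathbf M$ acts by different smooth characters in different degrees [KP, Thm. 4.2.1].
- For $\mathbf P=\mathbf B$, they apply this to $\lambda=0$, and to regular $\lambda$ when the centre is connected.
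- For $\mathbf P\ne\mathbf B$, they verify the condition only for $\lambda=0$, special $\mathbf P$ (for example, abelian $\mathbf N$), and larger $p$.

Their condition fails for every $p$ already for $\mathrm{GL}_6$ and $\lambda=0$ (Example 1). The recent paper [BJPS] allows arbitrary fields and weights, but treats only Ext-degree zero.

### 1.3. New results

Throughout, $\sigma=L(\lambda)^*$. Working with duals only simplifies the formulas. For $w\in W^M$ put $\tau_w=L_M(w\cdot\lambda)^*$.

**Theorem A (splitting).** *Let $\lambda$ be in the lowest alcove and let $\mathbf P$ be arbitrary. Then*
$$R\Gamma(N_0,L(\lambda))\cong\bigoplus_{w\in W^M}L_M(w\cdot\lambda)[-\ell(w)]\quad\text{in }D(M_0),$$
$$J_N(\operatorname{ind}\sigma)\cong\bigoplus_{w\in W^M}(\operatorname{ind}\tau_w)[\ell(w)]\quad\text{in }D(M).$$

There is no hypothesis on regularity or on the centre, and no further bound on $p$. The theorem also determines the cohomology groups themselves, rather than their semisimplifications.

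**Theorem B (orthogonality).** *Let $\lambda$ be in the lowest alcove, and let $\mathbf P$ be any standard parabolic subgroup with $p>h_M+1$. Assume one of the following:*

1. *$\lambda=0$ and $p>h+1$;*
2. *$\mathbf G$ has connected centre and $\lambda$ is regular;*
3. *$\|\lambda+\rho\|<(p-1)/2$.*

*Then the representations $\operatorname{ind}\tau_w$, for $w\in W^M$, are pairwise orthogonal. Hence there is a derived Satake morphism $\mathcal H_G^\bullet(\sigma)\to\mathcal H_M^\bullet(\tau_w)$ for each $w\in W^M$.*

*If $\lambda$ is in the lowest alcove and is not regular, orthogonality fails for $\mathbf P=\mathbf B$.*

When $p>h+1$, as in [KP], this covers all parabolic subgroups. The next two theorems go beyond $p$-small weights.

**Theorem C (all restricted alcoves).** *Assume that $\mathbf G$ has connected centre, that $\lambda$ is restricted, and that every $\langle\lambda+\rho,\alpha^\vee\rangle$ is at distance at least $h$ from $p\mathbb Z$. Alternatively, assume that $\lambda$ is $p$-small and that the $w\cdot\lambda$ are pairwise distinct on $\mathbf T(\mathbb F_p)$. Then*
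$$J_U(\operatorname{ind}\sigma)\cong\bigoplus_n\operatorname{ind}\big(H^n(\mathfrak u,L(\lambda))^*\big)[n]\quad\text{in }D(T).$$
*For each $w\in W$, the object $\operatorname{ind}(k_{-w\cdot\lambda})[\ell(w)]$ is an orthogonal direct summand. This gives $|W|$ derived Satake morphisms.*

For $\mathrm{GL}_n$ over the unramified field of degree $f$, the proportion of restricted weights that are $p$-small tends to $((n-1)!)^{-f}$ as $p\to\infty$. The proportion covered by Theorem C tends to $1$.

For the last theorem we use the *ramified setting*. Here $F/\mathbb Q_p$ is any finite extension, with ramification index $e$ and residue field contained in $k$. The groups $G,G_0,P,\dots$ are the $F$-points and $\mathcal O_F$-points of a split reductive group over $\mathcal O_F$ and of its standard subgroups. The root data and $L(\lambda)$ refer to the Weil restriction to $\mathbb F_p$ of its special fibre. In both settings put
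$$\xi=\sum_{\alpha\in\Phi^+\setminus\Phi_M}\alpha^\vee,\qquad \delta=\langle2\rho,\xi\rangle .$$

**Theorem D (all fields).** *In the ramified setting, let $P$ be arbitrary. Let $\lambda$ be restricted, and assume that*
$$\langle\lambda-w\cdot\lambda,\xi\rangle+j\not\equiv0\pmod p\qquad\text{for all }w\in W\text{ and }1\le j\le2e\delta.\tag{G}$$
*Then $\operatorname{ind}(\sigma_{N_0})$ is an orthogonal direct summand of $J_N(\operatorname{ind}\sigma)$. Hence Herzig's transform extends to a derived Satake morphism $\mathcal H_G^\bullet(\sigma)\to\mathcal H_M^\bullet(\sigma_{N_0})$.*

*Condition (G) holds for $\lambda=0$ if $p>(2e+1)\delta$. For fixed root datum and $e$, it holds for all but a proportion $O(1/p)$ of the restricted weights, counted up to twist.*

Section 8 shows that Theorem A can fail when $\|\lambda+\rho\|=p$, and that full orthogonality fails over every ramified field.

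The main new step is Proposition 6. It is a mod $p$ analogue of Wigner's lemma, which separates compact inductions by linkage classes instead of central characters. Its proof adapts an idea of Dotto and Le Hung [DLH], who computed $H^\bullet(G_0,k)$ by relating the graded Lie algebra of an Iwahori subgroup to the Hodge cohomology of the flag variety. They also announce work with Won on a version of that computation with $p$-small coefficients.

## 2. Standard facts

We use these facts for $\mathbf G_k$ and its Levi subgroups. Call $\mu$ and $\nu$ *linked* if $\nu\in W\cdot\mu+pQ$.

**(F1)** The closed alcove $\{x:0\le\langle x,\alpha^\vee\rangle\le p\text{ for all }\alpha>0\}$ is a fundamental domain for $W\ltimes pQ$. So distinct $p$-small weights are not linked. After rescaling, it also follows that $\|\zeta\|\ge2$ for $0\ne\zeta\in Q$. Therefore, if $\|x\|,\|y\|<p$ and $x-y\in pQ$, then $x=y$.

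**(F2)** (Kostant [Ko].) For dominant $\lambda$, put
$$\Pi(\lambda)=\{x\in\lambda+Q: x+\rho\text{ lies in the convex hull of }W(\lambda+\rho)\}.$$
The character of $\Lambda^\bullet\mathfrak u^*\otimes L(\lambda)$, shifted by $\rho$, is $W$-invariant, and its highest weight $\lambda+\rho$ has multiplicity one. So all weights of $\Lambda^\bullet\mathfrak u^*\otimes L(\lambda)$ lie in $\Pi(\lambda)$, and $w\cdot\lambda$ occurs exactly once. It occurs in degree $\ell(w)$, on the vector
$$\Big(\bigwedge_{\alpha\in\Phi^+\cap w\Phi^-}e_\alpha^*\Big)\otimes v_{w\lambda}.$$
If $w\in W^M$, this vector restricts to a nonzero element of $\Lambda^\bullet\mathfrak n^*\otimes L(\lambda)$, and $\Pi_M(w\cdot\lambda)\subset\Pi(\lambda)$. If moreover $\lambda$ is $p$-small, or in the lowest alcove, then $w\cdot\lambda$ has the same property for $\mathbf M$.

**(F3)** (Linkage [J, II.6.13, II.6.17].) One has $\operatorname{Ext}^\bullet_{\mathbf G}(L(\mu),L(\nu))=0$ unless $\mu$ and $\nu$ are linked. Every composition factor of $R^j\operatorname{ind}_{\mathbf B}^{\mathbf G}k_{-\gamma}$ is of the form $L(\nu)^*$ with $\nu$ linked to $\gamma$.

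**(F4)** [J, I.4.5, I.4.8] For a $\mathbf G$-module $V$ and a $\mathbf B$-module $E$, there is a spectral sequence
$$H^i(\mathbf G,V\otimes R^j\operatorname{ind}_{\mathbf B}^{\mathbf G}E)\Rightarrow H^{i+j}(\mathbf B,V\otimes E).$$
The same holds with $\mathbf P$ in place of $\mathbf G$.

**(F5)** If $\mu$ is $p$-small for $\mathbf M$, then $R\operatorname{ind}_{\mathbf B}^{\mathbf P}k_{-\mu}=L_M(\mu)^*$, in degree zero [J, II.4.5, II.5.6]. So for any $\mathbf P$-module $V$, restriction to $\mathbf B$ and to the highest weight line gives
$$\operatorname{Ext}^n_{\mathbf P}(L_M(\mu),V)\xrightarrow{\sim}H^n(\mathbf U,V)_\mu .$$

**(F6)** [J, II.6.18] The $\mathbf G$-module $R^i\operatorname{ind}_{\mathbf B}^{\mathbf G}\Lambda^j(\mathfrak g/\mathfrak b)^*=H^i(\mathbf G/\mathbf B,\Omega^j)$ has trivial action for all $i,j$.

**(F7)** Identify $\mathbf T(\mathbb F_p)$ with the prime-to-$p$ torsion of $T_0$. An element of $X$ is trivial on $\mathbf T(\mathbb F_p)$ exactly when it lies in $(p\varphi-1)X$. The triangle inequality gives $\|(p\varphi-1)\zeta\|\ge(p-1)\|\zeta\|$. Also, $p\varphi-1$ is injective on torsion-free quotients of the $\varphi$-module $X$. So $(p\varphi-1)\zeta\in Q$ implies $\zeta\in\mathbb R\Phi$, and it implies $\zeta\in Q$ if the centre is connected.

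## 3. Filtered cochains

Let $\Gamma$ be a pro-$p$ group. Suppose that the topology of $k[[\Gamma]]$ is defined by a decreasing algebra filtration $F^r$, $r\ge 0$, with $F^1$ the augmentation ideal. Suppose also that $\operatorname{gr}k[[\Gamma]]=U(\mathfrak h)$ for a finite-dimensional, positively graded Lie algebra $\mathfrak h$. Let $E$ be a finite-dimensional smooth representation with a finite filtration such that $F^r\cdot F^sE\subset F^{r+s}E$. The next lemma is standard; compare [So].

**Lemma 1.** *The complex $C^\bullet=C^\bullet(\Gamma,E)$ of locally constant inhomogeneous cochains has a natural decreasing exhaustive filtration, with $F^mC^\bullet=0$ for $m\gg0$. The complex $\operatorname{gr}^mC^\bullet$ is the degree $m$ part of the bar complex of $U(\mathfrak h)$ with coefficients in $\operatorname{gr}E$. Thus $H^\bullet(\operatorname{gr}C^\bullet)=H^\bullet(\mathfrak h,\operatorname{gr}E)$.*

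*Proof.* View $n$-cochains as continuous linear maps $f:k[[\Gamma]]^{\hat\otimes n}\to E$. Let $F^mC^n$ consist of those $f$ with $f(F^r)\subset F^{r+m}E$ for all $r$. Continuity makes this filtration exhaustive, and finiteness of the filtration on $E$ makes it vanish for large $m$. Its $m$-th graded piece consists of the degree $m$ maps $U(\mathfrak h)^{\otimes n}\to\operatorname{gr}E$, with the bar differential. The bar and Koszul resolutions are both graded free resolutions of $k$, which gives the last claim. ∎

In the rest of this section we allow both settings. In the ramified setting, $\mathbf P$ and $\mathbf N$ denote Weil restrictions from $\mathcal O_F$ to $\mathbb Z_p$. In either setting, $\xi$ comes from a central cocharacter of $\mathbf M$ over $\mathbb Z_p$, which has positive weights on $\operatorname{Lie}\mathbf N$. Grade all modules by $\xi$-weights.

Let $V$ be a finite-dimensional $\mathbf P_k$-module, and let $F^sV$ be the sum of its pieces of degree $\ge s$. The complex $C^\bullet(N_0,V)$, with its natural $M_0$-action, represents $R\Gamma(N_0,V)$. The Hochschild complex $C^\bullet(\mathbf N,V)=k[\mathbf N]^{\otimes\bullet}\otimes V$ computes $H^\bullet(\mathbf N,V)$.

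**Lemma 2.** *Lemma 1 applies $M_0$-equivariantly to $\Gamma=N_0$ and $E=V$, with $\mathfrak h=\operatorname{Lie}\mathbf N_k$ and $\operatorname{gr}E=V$. The restriction map $C^\bullet(\mathbf N,V)\to C^\bullet(N_0,V)$ sends the degree $m$ part into $F^m$. On graded pieces it induces the usual map*
$$\operatorname{res}:H^\bullet(\mathbf N,V)\to H^\bullet(\operatorname{Lie}\mathbf N_k,V).$$

*Proof.* The root subgroups of degree $\ge i$ define a central series of $\mathbf N$ over $\mathbb Z_p$. The degree $i$ part of the logarithm identifies its $i$-th quotient on $\mathbb Z_p$-points with $(\operatorname{Lie}\mathbf N)_i$. Choose a homogeneous $\mathbb Z_p$-basis $Y_1,\dots,Y_d$ of $\operatorname{Lie}\mathbf N$, ordered by degree, and lifts $g_j\in N_0$. Then $(x_j)\mapsto\prod g_j^{x_j}$ is a homeomorphism $\mathbb Z_p^d\to N_0$. So the elements $b^a=\prod(g_j-1)^{a_j}$, for $a\in\mathbb N^d$, form a topological basis of $\mathbb Z_p[[N_0]]$.

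The linear dual of $\mathbb Q_p[\mathbf N]$ is $\prod_nU(\operatorname{Lie}\mathbf N_{\mathbb Q_p})_n$. Integrating polynomial functions gives an algebra map $\iota$ from $\mathbb Z_p[[N_0]]$ to this product, with $\iota(g)=\exp(\log g)$. Thus
$$\iota(b^a)=Y_1^{a_1}\cdots Y_d^{a_d}+\text{terms of higher degree}.$$
Let $F^r$ be the preimage of the terms of degree $\ge r$. This filtration is multiplicative and $M_0$-stable. By the Poincaré–Birkhoff–Witt theorem, $F^r$ is the closed span of the $b^a$ with $\sum a_j\deg Y_j\ge r$, and the graded ring is $U(\operatorname{Lie}\mathbf N)$. Each $F^r$ is a direct summand, so we may change coefficients to $k$.

By construction, a polynomial function $f$ of degree $-r$ kills $F^{r+1}$. On $\operatorname{gr}^r$ it induces the functional $Y\mapsto(Yf)(1)$. Applying this to the matrix coefficients of $V$ and to Hochschild cochains gives the remaining claims. ∎

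In particular, $H^\bullet(N_0,V)$ is finite-dimensional. Since smooth representations of $M_0$ are locally finite, $R\Gamma(N_0,V)$ is represented by a bounded complex of finite-dimensional representations. We write $R\Gamma(N_0,V)^*$ for its dual.

**Lemma 3** (compare [Hey, §4.3]). *For $V=L(\lambda)$ and $\sigma=V^*$, one has $J_N(\operatorname{ind}\sigma)\cong\operatorname{ind}\big(R\Gamma(N_0,V)^*\big)$.*

*Proof.* Put $C=R\Gamma(N_0,V)$. For $Y\in D^+(M)$, Frobenius reciprocity and $G=PG_0$ give natural isomorphisms
$$\begin{aligned}\operatorname{Hom}_{D(M)}(J_N\operatorname{ind}\sigma,Y)&=\operatorname{Hom}_{D(P_0)}(\sigma,Y)\\&=H^0R\Gamma(M_0,C\otimes Y)=\operatorname{Hom}_{D(M)}(\operatorname{ind}C^*,Y).\end{aligned}$$
Taking $Y=\operatorname{ind}C^*$ gives a morphism $J_N\operatorname{ind}\sigma\to\operatorname{ind}C^*$. Taking for $Y$ all shifts of injective representations shows that it is a quasi-isomorphism. ∎

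## 4. Algebraic group cohomology and Lie algebra cohomology

This section concerns only split reductive groups over $k$. Let $Q^{>0}$ be the set of nonzero sums of positive roots.

**Lemma 4.** *Let $E$ be a finite-dimensional $\mathbf{TN}$-module and let $\gamma\in X$. Suppose that at least one of $H^\bullet(\mathbf N,E)$ and $H^\bullet(\mathfrak n,E)$ has no weight in $\gamma+pQ^{>0}$. Then $\operatorname{res}:H^\bullet(\mathbf N,E)_\gamma\to H^\bullet(\mathfrak n,E)_\gamma$ is bijective.*

*Proof.* The minimal injective resolution of $E$ over $\mathbf{TN}$ has terms $I^j=k[\mathbf N]\otimes A^j$, where $A^j=H^j(\mathbf N,E)$. The map $\operatorname{res}$ is induced by the inclusion
$$A^\bullet=(I^\bullet)^{\mathbf N}\subset\operatorname{Tot}(\Lambda^\bullet\mathfrak n^*\otimes I^\bullet).$$

The complex $\Lambda^\bullet\mathfrak n^*\otimes k[\mathbf N]$ is the de Rham complex of $\mathbf N$. As a $\mathbf T$-variety, $\mathbf N$ is a product of lines with coordinates $x_\alpha$ of weight $-\alpha$. The de Rham cohomology of a line has basis $1$, $x^{pn}$, $x^{pn-1}dx$ for $n\ge1$. Hence $H^\bullet(\mathfrak n,k[\mathbf N])=k\oplus R$, where all weights of $R$ lie in $-pQ^{>0}$.

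The quotient of the total complex by $A^\bullet$ therefore has a spectral sequence with first page $R\otimes A^\bullet$. This proves the lemma when $A^\bullet$ has no weight in $\gamma+pQ^{>0}$.

Suppose instead that $A^\bullet$ has such a weight. The Hochschild complex shows that the heights of its weights are bounded above, so we may choose one, $\gamma'\in\gamma+pQ^{>0}$, of maximal height. By the case just proved, $\gamma'$ is also a weight of $H^\bullet(\mathfrak n,E)$. This contradicts the hypothesis. ∎

Part (b) of the next lemma is the known mod $p$ form of Kostant's theorem [FP, PT, UGA]. We include its short proof to cover all reductive groups and primes.

**Lemma 5.** *Let $\lambda$ be dominant and $V=L(\lambda)$.*

*(a) The highest weight of every composition factor of the $\mathbf M$-module $H^\bullet(\mathfrak n,V)$ lies in $S=W\cdot\lambda+pQ$.*

*(b) If $\lambda$ is $p$-small, then $H^n(\mathfrak n,V)\cong\bigoplus_{w\in W^M,\ \ell(w)=n}L_M(w\cdot\lambda)$.*

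*Proof.* (a) By (F3) and (F4), the space $H^\bullet(\mathbf U,V)_\gamma=H^\bullet(\mathbf B,V\otimes k_{-\gamma})$ vanishes for $\gamma\notin S$. Lemma 4 then gives the case $\mathbf P=\mathbf B$.

In general, $S$ and its complement are unions of linkage classes of $\mathbf M$. By (F3), $H^b(\mathfrak n,V)=A_b\oplus A_b'$, where the composition factors of $A_b$ have highest weights in $S$ and those of $A_b'$ do not. By the Borel case for $\mathbf M$, the weights of $H^\bullet(\mathfrak u_M,A_b)$ lie in $S$, and those of $H^\bullet(\mathfrak u_M,A_b')$ lie outside $S$.

Suppose that $b$ is minimal with $A'_b\ne0$. Then the nonzero space $H^0(\mathfrak u_M,A'_b)$ survives in the Hochschild–Serre spectral sequence for $\mathfrak n\subset\mathfrak u$. So $H^b(\mathfrak u,V)$ has a weight outside $S$, a contradiction.

(b) By (F1), $\Pi(\lambda)\cap S=W\cdot\lambda$. So every composition factor is $L_M(v\cdot\lambda)$ for some $v\in W^M$. By (F2), each $w\cdot\lambda$ with $w\in W^M$ occurs exactly once as a weight of $H^\bullet(\mathfrak n,V)$, in degree $\ell(w)$.

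Suppose that it occurs in $L_M(v\cdot\lambda)$ with $v\ne w$. Then $v(\lambda+\rho)-w(\lambda+\rho)$ is a nonzero sum of positive roots of $\mathbf M$. For a $W$-invariant inner product, it therefore pairs positively with $v(\lambda+\rho)+w(\lambda+\rho)$. This is impossible, because $v(\lambda+\rho)$ and $w(\lambda+\rho)$ have the same length. So the composition factors are as stated, and the sum is direct by (F1) and (F3). ∎

## 5. Proof of Theorem A

Let $V=L(\lambda)$, $w\in W^M$ and $n=\ell(w)$. Since $\|\lambda+\rho\|<p$, fact (F1) shows that $\Pi(\lambda)$ does not meet $w\cdot\lambda+pQ^{>0}$. By (F5), Lemma 4 and (F2), the restriction maps
$$\operatorname{Ext}^n_{\mathbf P}(L_M(w\cdot\lambda),V)\to H^n(\mathbf U,V)_{w\cdot\lambda}\to H^n(\mathfrak u,V)_{w\cdot\lambda}\to H^n(\mathfrak n,V)_{w\cdot\lambda}$$
are isomorphisms of one-dimensional spaces. Let $c_w$ generate the first space.

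Restricting $c_w$ to $\mathbf N$ gives an $\mathbf M$-linear map $a_w:L_M(w\cdot\lambda)\to H^n(\mathbf N,V)$. By the isomorphisms above, $\operatorname{res}\circ a_w$ is nonzero on the highest weight line. Put
$$A=\bigoplus_{w\in W^M}L_M(w\cdot\lambda)[-\ell(w)],\qquad a=\sum_w a_w:A\to H^\bullet(\mathbf N,V).$$
The summands of $A$ are pairwise non-isomorphic simple $\mathbf M$-modules. So $\operatorname{res}\circ a:A\to H^\bullet(\mathfrak n,V)$ is bijective, by Lemma 5(b).

Now restrict $c_w$ to $P_0$. This gives an element of
$$\operatorname{Ext}^n_{P_0}(L_M(w\cdot\lambda),V)=\operatorname{Hom}_{D(M_0)}\big(L_M(w\cdot\lambda)[-n],R\Gamma(N_0,V)\big).$$
Together these elements define a morphism $c:A\to R\Gamma(N_0,V)$ in $D(M_0)$. On cohomology, $c$ is $a$ followed by the restriction map $H^\bullet(\mathbf N,V)\to H^\bullet(N_0,V)$.

It remains to see that this composite is bijective, and for this we may forget the $M_0$-action. Lift $a$ to a $\xi$-graded linear map from $A$ to the cocycles of $C^\bullet(\mathbf N,V)$. By Lemma 2, the resulting map $A\to C^\bullet(N_0,V)$ is a map of filtered complexes, and on the cohomology of the graded complexes it induces the bijection $\operatorname{res}\circ a$. Both filtrations are exhaustive and eventually zero, so the map is a quasi-isomorphism.

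Hence $c$ is an isomorphism. Lemma 3 gives the second formula of Theorem A. ∎

## 6. A vanishing theorem and the proof of Theorem B

**Proposition 6.** *Assume $p>h+1$. Let $\mu\ne\nu$ be in the lowest alcove. Suppose that $x\in\Pi(\mu)$ and $y\in\Pi(\nu)$ agree on $\mathbf T(\mathbb F_p)$ only when $x=y$. Then*
$$\operatorname{Ext}^\bullet_G\big(\operatorname{ind}L(\mu)^*,\operatorname{ind}L(\nu)^*\big)=0 .$$

*Proof.* If $\mathbf G$ is a torus, the central subgroup $\mathbf T(\mathbb F_p)$ acts on the two representations by different characters. So assume that $\Phi\ne\emptyset$.

**Step 1: reduction to a pro-$p$ group.** By the Cartan decomposition, the double cosets of $G_0$ are represented by elements $t=\eta(p)$, where $\eta$ is an antidominant cocharacter of $\mathbf T$ defined over $\mathbb Z_p$. By Frobenius reciprocity and Mackey's formula, the Ext group is $\bigoplus_tH^\bullet(K_t,E)$. Here
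$$K_t=G_0\cap tG_0t^{-1},\qquad E=L(\mu)\otimes L(\nu)^*,$$
and $g\in K_t$ acts by $g\otimes t^{-1}gt$.

Fix $t$. Let $\Gamma\subset K_t$ consist of the elements that reduce into $\mathbf U(\mathbb F_p)$. Since $U_0\subset K_t$, the pro-$p$ group $\Gamma$ has index prime to $p$ in $K_t$. It is normalised by $\mathbf T(\mathbb F_p)\subset K_t$. So it suffices to prove that
$$H^\bullet(\Gamma,E)^{\mathbf T(\mathbb F_p)}=0.\tag{1}$$

**Step 2: the graded Lie algebra of $\Gamma$.** Let $\mathcal O$ be the ring of Witt vectors of $\mathbb F_q$, and define $\Gamma_{\mathcal O}\subset\mathbf G(\mathcal O)$ in the same way as $\Gamma$. Put $m_\alpha=0$ for $\alpha>0$, and $m_\alpha=\max(1,\langle\alpha,\eta\rangle)$ for $\alpha<0$. By the Iwahori factorisation, $\Gamma_{\mathcal O}$ consists of the elements
$$g=\prod_{\alpha<0}u_\alpha(a_\alpha)\cdot s\cdot\prod_{\alpha>0}u_\alpha(a_\alpha),\qquad a_\alpha\in p^{m_\alpha}\mathcal O,\quad s\in\ker(\mathbf T(\mathcal O)\to\mathbf T(\mathbb F_q)).\tag{2}$$

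Put $\theta=\rho^\vee/h$, so that $\langle\alpha,\theta\rangle=\operatorname{ht}(\alpha)/h$. Choose a closed embedding $\mathbf G\subset\mathrm{GL}_d$ over $\mathbb Z_p$. Decompose a matrix $Y\in\mathrm M_d(\mathcal O[1/p])$ into components $Y_\chi$ for the adjoint action of $\mathbf T$, and set
$$\tilde\omega(Y)=\min_\chi\big(\operatorname{val}_p(Y_\chi)+\langle\chi,\theta\rangle\big).$$
This is a Galois-invariant ring filtration. Its graded ring is $\mathrm M_d(\mathbb F_q)[\pi^{\pm1}]$, where $\pi$ is the leading term of $p$.

For a unit $a$ and $n\ge m_\alpha$, the leading term of $u_\alpha(p^na)-1$ is $\bar a\pi^ne_\alpha$. Its degree is $n+\langle\alpha,\theta\rangle\ge1/h$. For $s\ne1$, the leading term of $s-1$ lies in $\pi^n\mathfrak t$ for some $n\ge1$. These terms have distinct weights, so they cannot cancel. Hence the leading term of $g-1$ is the sum of the leading terms of least degree coming from the factors in (2).

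In particular, $\omega(g):=\tilde\omega(g-1)\ge1/h>1/(p-1)$. Expanding commutators and $p$-th powers in the matrix ring shows that $\omega$ is a $p$-valuation. It also identifies the graded Lie algebra $\operatorname{gr}\Gamma_{\mathcal O}$ with the $\mathbb F_q$-form of
$$\tilde{\mathfrak h}=\pi\mathfrak t[\pi]\oplus\bigoplus_{\alpha\in\Phi}\pi^{m_\alpha}\mathfrak g_\alpha[\pi]\subset\mathfrak g[\pi],$$
with the $p$-th power map inducing multiplication by $\pi$.

The group $\Gamma$ consists of the Galois-fixed points of $\Gamma_{\mathcal O}$. The Galois action on each graded piece is semilinear. Additive Hilbert 90 and successive approximation therefore give $\operatorname{gr}\Gamma\otimes_{\mathbb F_p}\mathbb F_q=\operatorname{gr}\Gamma_{\mathcal O}$.

Filter $k[[\Gamma]]$ by the closed spans of the products $\prod(g_i-1)$ with $\sum\omega(g_i)\ge r$. Lazard's theorem [La, III.2.3.3], reduced modulo $p$, says that
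$$\operatorname{gr}k[[\Gamma]]=U(\mathfrak h),\qquad \mathfrak h=\tilde{\mathfrak h}/\pi\tilde{\mathfrak h}.$$

**Step 3: the coefficients.** There are two Lie algebra homomorphisms $q_1,q_2:\mathfrak h\to\mathfrak g$. The first sets $\pi=0$. The second multiplies the $\alpha$-component by $\pi^{-\langle\alpha,\eta\rangle}$ and then sets $\pi=0$.

Give the $\chi$-weight space of $L(\mu)$ degree $\langle\chi,\theta\rangle$, and that of $L(\nu)^*$ degree $\langle\chi,\theta+\eta\rangle$. Let $g$ be as in (2), with $\omega(g)=r$.

- The factor $u_\alpha(a_\alpha)$ survives in $g$ modulo $p$ only if $\operatorname{val}_pa_\alpha=0$. In that case $\langle\alpha,\theta\rangle\ge r$.
- It survives in $t^{-1}gt$ modulo $p$ only if $\operatorname{val}_pa_\alpha=\langle\alpha,\eta\rangle$. In that case $\langle\alpha,\theta+\eta\rangle\ge r$.

So $g-1$ raises degrees on $E$ by at least $r$. Its degree $r$ part is the action of its leading term through $(q_1,q_2)$.

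After rescaling the degrees, Lemma 1 applies, equivariantly for $\mathbf T(\mathbb F_p)$. Thus (1) follows from
$$H^\bullet(\mathfrak h,E)^{\mathbf T(\mathbb F_p)}=0,\tag{3}$$
where $\mathfrak h$ acts on $E$ through $(q_1,q_2)$.

**Step 4: reduction to a Levi subgroup.** Let $\mathbf L$ be the centraliser of $\eta$. Write $\mathfrak g=\mathfrak r^-\oplus\mathfrak l\oplus\mathfrak r$, with $\mathfrak u=\mathfrak u_L\oplus\mathfrak r$. Let $\mathfrak a\cong\mathfrak l/\mathfrak u_L$ be the image of $\pi\mathfrak l[\pi]$ in $\mathfrak h$. Evaluating $(q_1,q_2)$ on the weight basis gives an exact sequence
$$0\to\mathfrak a\to\mathfrak h\to(\mathfrak r\times\mathfrak r^-)\rtimes\mathfrak u_L\to0 .$$

The part of $\tilde{\mathfrak h}$ of $\eta$-weight $j\ne0$ is $\pi^{\max(j,0)}\mathfrak g_j[\pi]$. It is stable under $\mathfrak l[\pi]$, so its bracket with $\pi\mathfrak l[\pi]$ lies in $\pi\tilde{\mathfrak h}$. Also $\pi^2\mathfrak l[\pi]\subset\pi\tilde{\mathfrak h}$. Thus $\mathfrak a$ is abelian, $\mathfrak r\times\mathfrak r^-$ acts trivially on it, and $\mathfrak u_L$ acts by the adjoint action.

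By two Hochschild–Serre spectral sequences, $H^\bullet(\mathfrak h,E)$ is a $\mathbf T$-subquotient of
$$H^\bullet\Big(\mathfrak u_L,\ \Lambda^\bullet\mathfrak a^*\otimes H^\bullet(\mathfrak r,L(\mu))\otimes H^\bullet(\mathfrak r^-,L(\nu)^*)\Big).$$
By Lemma 5(b), applied to $\mathbf B$ and to the opposite Borel subgroup, the last two factors are
$$\bigoplus_{v\in W^L}L_L(v\cdot\mu)\qquad\text{and}\qquad\bigoplus_{w\in W^L}L_L(w\cdot\nu)^*.$$
The $\mathbf B_L$-module $\Lambda^\bullet\mathfrak a^*$ is filtered by copies of the modules $\Lambda^j(\mathfrak l/\mathfrak b_L)^*$. So (3) follows if $H^\bullet(\mathfrak u_L,E')^{\mathbf T(\mathbb F_p)}=0$ for every module of the form
$$E'=\Lambda^j(\mathfrak l/\mathfrak b_L)^*\otimes L_L(v\cdot\mu)\otimes L_L(w\cdot\nu)^* .$$

**Step 5: linkage.** The spaces $\mathfrak l/\mathfrak b_L$ and $\mathfrak u_L^*$ have the same weights. By (F2), every weight of $\Lambda^\bullet\mathfrak u_L^*\otimes E'$ is therefore $x-y$ with $x\in\Pi(\mu)$ and $y\in\Pi(\nu)$. By hypothesis, such a weight is trivial on $\mathbf T(\mathbb F_p)$ only if it is zero. By (F1), it lies in $pQ$ only if it is zero. Lemma 4 now gives
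$$H^\bullet(\mathfrak u_L,E')^{\mathbf T(\mathbb F_p)}=H^\bullet(\mathfrak u_L,E')_0=H^\bullet(\mathbf B_L,E').$$

By (F4) and (F6), the last space is the limit of a spectral sequence whose terms are sums of copies of
$$\operatorname{Ext}^i_{\mathbf L}\big(L_L(w\cdot\nu),L_L(v\cdot\mu)\big).$$
The weights $v\cdot\mu$ and $w\cdot\nu$ are $p$-small for $\mathbf L$. They are distinct, because $\mu+\rho$ and $\nu+\rho$ are distinct and dominant. So these Ext groups vanish, by (F1) and (F3). ∎

**Lemma 7.** *Under any of the hypotheses 1–3 of Theorem B, distinct elements of $\Pi(\lambda)$ have distinct restrictions to $\mathbf T(\mathbb F_p)$.*

*Proof.* Let $x,y\in\Pi(\lambda)$ with $x-y=(p\varphi-1)\zeta$ and $0\ne\zeta\in X$. By (F7), $\zeta\in\mathbb R\Phi$, so $\|\zeta\|\ge1$. We derive a contradiction in each case.

*Case 1.* Choose an inner product invariant under $W$ and $\varphi$, and put $\zeta'=\varphi\zeta$. Both $x+\rho$ and $y+\rho$ are convex combinations of vectors $\frac12\sum_{\alpha>0}\pm\alpha$. Each $\langle\zeta',\alpha^\vee\rangle$ is an integer with the same sign as $(\alpha,\zeta')$. Hence
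$$(p-1)(\zeta',\zeta')\le(x-y,\zeta')\le\sum_{\alpha>0}|(\alpha,\zeta')|\le\sum_{\alpha>0}\langle\zeta',\alpha^\vee\rangle(\alpha,\zeta')\le h\,(\zeta',\zeta').$$
The first inequality is Cauchy–Schwarz. For the last, the map $z\mapsto\sum_{\alpha>0}\langle z,\alpha^\vee\rangle\alpha$ is $W$-equivariant, hence scalar on each irreducible component. Taking traces shows that the scalar is the Coxeter number. So $p-1\le h$, a contradiction.

*Case 2.* Here $\zeta\in Q$, so $\|\zeta\|\ge2$. For an irreducible component $\Psi$ of $\Phi$, let $\|\cdot\|_\Psi$ be the maximum taken over $\alpha\in\Psi$ only. Choose $\Psi$ with $\|\zeta\|_\Psi=\|\zeta\|$. Then
$$2(p-1)\ge2\|\lambda+\rho\|_{\varphi\Psi}\ge\|x-y\|_{\varphi\Psi}\ge p\|\zeta\|-\|\zeta\|_{\varphi\Psi}\ge(p-1)\|\zeta\|\ge2(p-1).$$
So equality holds throughout. In particular $\|\zeta\|_{\varphi\Psi}=\|\zeta\|$, and we can repeat the argument with $\varphi\Psi$. It follows that $\|\lambda+\rho\|_{\varphi^i\Psi}=p-1$ for all $i$. The root whose coroot is highest in $\Psi^\vee$ then violates regularity.

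*Case 3.* Here $p-1\le\|x-y\|\le2\|\lambda+\rho\|<p-1$. ∎

**Proof of Theorem B.** Let $v\ne w$ in $W^M$. By (F2), the weights $v\cdot\lambda$ and $w\cdot\lambda$ are in the lowest alcove of $\mathbf M$, and both $\Pi_M(v\cdot\lambda)$ and $\Pi_M(w\cdot\lambda)$ lie in $\Pi(\lambda)$. By Lemma 7, Proposition 6 applies to $\mathbf M$ and these two weights. This proves orthogonality, and Theorem A then gives the Satake morphisms.

Now suppose that $\alpha$ violates regularity. Since $\lambda+\rho$ is strictly dominant and $\|\lambda+\rho\|\le p-1$, each root $\beta$ in the $\varphi$-orbit of $\alpha$ has the highest coroot of its component. So these roots lie in distinct components. The element $w=\prod_\beta s_\beta\ne1$ then satisfies
$$\lambda-w\cdot\lambda=(p-1)\sum\beta=(p\varphi-1)\sum\beta .$$
For $\mathbf P=\mathbf B$ this gives $\tau_1\cong\tau_w$, so orthogonality fails. ∎

## 7. Beyond $p$-small weights

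Let $V=L(\lambda)$. We use the following observation twice. A central subgroup of $M$ of finite order prime to $p$ decomposes every object of $D(M)$ into pairwise orthogonal isotypic parts.

**Proof of Theorem C.** We first show that distinct weights of $H^\bullet(\mathfrak u,V)$ have distinct restrictions to $\mathbf T(\mathbb F_p)$. Under the alternative hypothesis, this follows from Lemma 5(b).

Under the main hypothesis, let $x,y$ be weights of $H^\bullet(\mathfrak u,V)$ with $x-y=(p\varphi-1)\zeta$. Then $\zeta\in Q$ by (F7). We have $\langle\lambda+\rho,\alpha^\vee\rangle\le p-1$ for simple $\alpha$, so $\|\lambda+\rho\|\le(h-1)(p-1)$. By (F2) and (F7), it follows that $\|\zeta\|\le2h-2$.

By Lemma 5(a), both $x+\rho$ and $x+\rho+\zeta=y+\rho+p\varphi\zeta$ lie in the orbit of $\lambda+\rho$ under $W\ltimes pQ$. If $\zeta\ne0$, they lie in different alcoves. Some wall $\langle\cdot,\alpha^\vee\rangle=np$ then separates them, and the distance hypothesis gives $|\langle\zeta,\alpha^\vee\rangle|\ge2h$. This is impossible, so $x=y$.

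Now filter $C=C^\bullet(U_0,V)$ as in Lemma 2, and decompose it as $\bigoplus_\chi C_\chi$ under $\mathbf T(\mathbb F_p)$. By what we have just shown, for each $\chi$ there is an $m$ such that $\operatorname{gr}^{m'}C_\chi$ is acyclic for all $m'\ne m$. So the maps
$$C_\chi\longleftarrow F^mC_\chi\longrightarrow\operatorname{gr}^mC_\chi$$
are $T_0$-equivariant quasi-isomorphisms.

The group $T_0$ acts on $\mathfrak u$ and $V$ through $\mathbf T(\mathbb F_p)$. So it acts on $\operatorname{gr}^mC_\chi$ by the scalar character $\chi$, and this complex is the sum of its shifted cohomology groups. Hence
$$R\Gamma(U_0,V)\cong\bigoplus_nH^n(\mathfrak u,V)[-n]\quad\text{in }D(T_0).$$
By (F2), the isotypic part containing the weight $w\cdot\lambda$ is $k_{w\cdot\lambda}[-\ell(w)]$. Lemma 3 and the observation above finish the proof. ∎

**Proof of Theorem D.** Let $\mathfrak n'$ be the Lie algebra over $k$ of the Weil restriction to $\mathbb Z_p$ of the unipotent radical. Let $\mathfrak n$ be the corresponding Lie algebra for the Weil restriction of the special fibre. There is a graded surjection $\mathfrak n'\to\mathfrak n$ whose kernel $\mathfrak i$ acts trivially on $V$. Each degree occurs $e$ times as often in $\mathfrak n'$ as in $\mathfrak n$. The degrees in $\mathfrak n$ are positive and sum to $\delta$.

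Let $\langle\lambda,\xi\rangle-n$ be a $\xi$-weight of $H^i(\mathfrak n',V)$, with $i>0$. We claim that $p-1$ does not divide $n$.

Let $w_0$ be the longest element of $W$. Since $\lambda$ is restricted, $(p-1)2\rho-(\lambda-w_0\lambda)$ is dominant, so it pairs non-negatively with $\xi$. The Chevalley–Eilenberg complex therefore gives
$$0<n\le\langle\lambda-w_0\lambda,\xi\rangle+e\delta\le(p-1+e)\delta .\tag{4}$$

Next consider the spectral sequence $H^a(\mathfrak n,H^b(\mathfrak i,k)\otimes V)\Rightarrow H^{a+b}(\mathfrak n',V)$. The graded $\mathfrak n$-module $H^b(\mathfrak i,k)$ is filtered by trivial modules of degrees in $[-(e-1)\delta,0]$. By Lemma 5(a), there are $w\in W$ and $0\le\beta\le(e-1)\delta$ such that
$$n\equiv\langle\lambda-w\cdot\lambda,\xi\rangle+\beta\pmod p.\tag{5}$$
If $n=(p-1)m$, then $1\le m\le(e+1)\delta$ by (4). Congruence (5) then contradicts (G) with $j=m+\beta$. This proves the claim.

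Since $\lambda$ is restricted, $V^{\mathfrak u}$ is the highest weight line [J, II.3.10, II.3.15]. Each nonzero graded piece of $V^{\mathfrak n}$ is an $\mathbf M$-module, so it contains a nonzero vector killed by $\mathfrak u$. Hence $H^0(\mathfrak n',V)=V^{\mathfrak n}$ has only the degree $\langle\lambda,\xi\rangle$.

Let the roots of unity $\mu_{p-1}\subset\mathbb Z_p^\times$ act through $\xi$. By Lemmas 1 and 2, the isotypic part of $R\Gamma(N_0,V)$ for the character $z\mapsto z^{\langle\lambda,\xi\rangle}$ is exactly $V^{N_0}$, in degree zero. Its dual is $\sigma_{N_0}$. Lemma 3 and the observation above give the orthogonal summand.

For $\lambda=0$ we have $0\le\langle-w\cdot0,\xi\rangle\le\delta$, so (G) holds when $p>(2e+1)\delta$.

In general, $\langle\lambda-w\cdot\lambda,\xi\rangle=\langle\lambda+\rho,\xi-w^{-1}\xi\rangle$. If $w^{-1}\xi=\xi$, the conditions for $w$ hold once $p>2e\delta$. Otherwise, for large $p$, each condition excludes one affine hyperplane of vectors $(\langle\lambda,\alpha_i^\vee\rangle)_i\in\mathbb F_p^r$, where $\alpha_1,\dots,\alpha_r$ are the simple roots. So $O(p^{r-1})$ weights are excluded, up to twist. The number of restricted weights up to twist is asymptotic to a positive constant times $p^r$. ∎

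## 8. Examples

**Example 1: central characters do not suffice.** Take $\mathrm{GL}_6$ over $\mathbb Z_p$, with $\mathbf M=\mathrm{GL}_2^3$ and $\lambda=0$. Normalise $\rho=(5,4,3,2,1,0)$. The elements $v,w\in W^M$ with
$$v\rho=(5,0\,|\,4,3\,|\,2,1),\qquad w\rho=(4,1\,|\,5,2\,|\,3,0)$$
have lengths $4$ and $5$. Both have block sums $(5,7,3)$, so $\tau_v$ and $\tau_w$ have the same central character. Thus the criterion of [KP] fails for every $p$. Theorem B gives orthogonality for all $p\ge7$.

**Example 2: Theorem A fails when $\|\lambda+\rho\|=p$.** Take $\mathrm{GL}_2$ over the unramified quadratic extension $F$, with Frobenius automorphism $\operatorname{Fr}$. Let $V=\operatorname{Sym}^{p-1}$ at one embedding, so that the numbers $\langle\lambda+\rho,\alpha^\vee\rangle$ are $p$ and $1$. Realise $V$ as the polynomials in $Z$ of degree $<p$, with $u\in U_0=\mathcal O_F$ acting by $Z\mapsto Z+\bar u$. Then
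$$c(u)=\frac{(Z+u)^p-Z^p-\operatorname{Fr}(u)}p \bmod p$$
is a cocycle, and $c((1+p)u)=c(u)-\bar u^p$.

The cocycle $u\mapsto\bar u^p$ is not a coboundary, because no polynomial of degree $<p$ agrees with $Z^p$ on $\mathbb F_{p^2}$. So $\operatorname{diag}(1+p,1)$ acts nontrivially on $H^1(U_0,V)$. This group is therefore not a sum of characters.

For the unramified cubic extension, take $(p,p-1,1)$ for the numbers $\langle\lambda+\rho,\alpha^\vee\rangle$. The identity $p+(p-1)p=p^2$ and [KP, Thm. 2.4.6] show that, for $p\ge5$, the groups $H^1(U_0,V)$ and $H^2(U_0,V)$ share a character. Both weights in this example are regular. So Lemma 2.5.4 of the arXiv version of [KP] needs an extra hypothesis when $\|\lambda+\rho\|=p$, such as the alternative hypothesis of Theorem C.

**Example 3: full orthogonality fails over every ramified field.** Take $\mathrm{GL}_4$ over a ramified field $F$, with $\lambda=0$ and any $p$. By Lazard's comparison theorem [La, V.2.4.10] and Kostant's theorem, $H^\bullet(U_0,\mathbb Q_p)\otimes\overline{\mathbb Q}_p$ is the tensor product, over the embeddings of $F$, of the spaces $\bigoplus_{w\in S_4}(w\cdot0)[-\ell(w)]$. Two of these embeddings agree on Teichmüller representatives. Now
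$$(3,2,1,0)+(1,0,3,2)=(1,2,3,0)+(3,0,1,2).$$
The permutations on the left have total length $4$, and those on the right have total length $6$. So some character of the prime-to-$p$ torsion of $T_0$ occurs in both degrees.

By universal coefficients, its reduction occurs in both $H^4(U_0,k)$ and $H^6(U_0,k)$. The remaining factor of $T_0$ is pro-$p$, so there is a nonzero $T_0$-map between these spaces. By Lemma 3, the cohomology objects of $J_U(\operatorname{ind}1)$ in degrees $-4$ and $-6$ are not orthogonal.
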